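\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\LL{{\mathbb L}}
\newcommand\one{{\bf 1}}

\begin{document}

\title{On the central limit theorem for all $\LL^p$ functions of a stationary Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ergodic stationary Markov chains for which every centered function in $\LL^p$, $2\le p\le\infty$, satisfies the central limit theorem. Neither reversibility nor irreducibility is assumed. It turns out that the classical sufficient conditions are necessary: for an aperiodic chain, the property is equivalent to a spectral gap when $p=2$, and to the strong mixing condition $\sum_n n^{2/(p-2)}\alpha(n)<\infty$ when $p>2$. The case $p=2$ solves two problems of Cuny and Lin.
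\end{abstract}

\textit{Keywords:} Central limit theorem; Markov chains; martingale-coboundary decomposition; strong mixing; uniform ergodicity.

\smallskip

\textit{MSC2020:} 60F05; 60J05; 60G10.

\section{Introduction and main results}

Let $P$ be a transition kernel on a standard Borel space $({\mathbb X},\Sigma)$, with an invariant probability $\pi$, and let $(\xi_k)_{k\in{\mathbb Z}}$ be the associated stationary Markov chain. We also write $P$ for the operator $Pf(x)=\int f(y)P(x,dy)$. Its adjoint in $\LL^2(\pi)$ is $P^*$, the identity is $I$, and $\Pi f=\pi(f)$. The space of centered functions in $\LL^p=\LL^p(\pi)$ is denoted by $\LL^p_0$.

{\it Throughout the paper $P$ is ergodic}, meaning that the bounded solutions of $Pf=f$ are a.s.\ constant. It is called {\it aperiodic} if $P^d$ is ergodic for every $d\ge1$. Put $S_n(f)=\sum_{k=0}^{n-1}f(\xi_k)$. We say that $f$ {\it satisfies the CLT} if $n^{-1/2}S_n(f)$ converges in distribution to ${\mathcal N}(0,\sigma^2)$ for some $\sigma\ge0$. The strong mixing coefficients of the chain are
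\[
\alpha(n)=\sup_{A,B\in\Sigma}\big|\p(\xi_0\in A,\xi_n\in B)-\pi(A)\pi(B)\big| \, .
\]
Two sufficient conditions for the CLT are classical. The first is due to Gordin and Lifshits \cite{GL78}. The second is due to Ibragimov \cite{Ib62} for $p=\infty$, and follows from Doukhan, Massart and Rio \cite{DMR94} for $p<\infty$.

\begin{theorem}[Gordin-Lifshits; Ibragimov; Doukhan-Massart-Rio]\label{classical}\
\begin{itemize}
\item[(1)] If $f=(I-P)g$ with $g\in\LL^2$, then $f$ satisfies the CLT with $\sigma^2=\|g\|_2^2-\|Pg\|_2^2$.
\item[(2)] If $2<p\le\infty$ and
\begin{equation}\label{rate}
\sum_{n\ge1}n^{2/(p-2)}\alpha(n)<\infty \, ,
\end{equation}
then every $f\in\LL^p_0$ satisfies the CLT.
\end{itemize}
\end{theorem}
Item (1) comes from the martingale-coboundary decomposition
\begin{equation}\label{dec}
S_n(f)=M_n+g(\xi_0)-g(\xi_n) \, ,\qquad M_n=\sum_{k=1}^n\big(g(\xi_k)-Pg(\xi_{k-1})\big) \, ,
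\end{equation}
which holds whenever $f=(I-P)g$ with $g\in\LL^1$. It covers all of $\LL^2_0$ when $I-P$ is invertible on that space, in which case $P$ is called {\it uniformly ergodic in $\LL^2$}. This is so in particular when $P$ has a {\it spectral gap}, that is, when $\|P^n-\Pi\|_{\LL^2\to\LL^2}\to0$.

Cuny and Lin \cite[Problems 1 and 2]{CL23} asked about the converse. If every $f\in\LL^2_0$ satisfies the CLT, is $P$ uniformly ergodic in $\LL^2$? If moreover $\sigma>0$ for every $f\ne0$, does $P$ have a spectral gap? In the recent paper \cite{CL26} they answer both questions for reversible chains. They also treat normal operators under a restriction on the spectrum, and operators of Ritt type. As for \eqref{rate}, it is known to be sharp in the sense that the CLT fails for {\it some} specially constructed sequences with slower mixing rates (see \cite{DMR94,Br97}).

Our purpose is to show that these conditions are necessary for {\it every} chain. We begin with classes of functions dominated by a fixed weight. For $B\in\Sigma$, let $\tau_B=\inf\{k\ge0:\xi_k\in B\}$.

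\begin{theorem}\label{weights}
Let $V\ge1$ be integrable and let ${\mathbb B}_V$ be the space of centered functions $f$ such that $f/V$ is bounded. The following are equivalent.
\begin{itemize}
\item[(a)] For every $f\in{\mathbb B}_V$, the sequence $(n^{-1/2}S_n(f))_{n\ge1}$ is tight.
\item[(b)] Every $f\in{\mathbb B}_V$ satisfies the CLT.
\item[(c)] Every $f\in{\mathbb B}_V$ can be written $f=(I-P)g$ with $\pi(V|g|)<\infty$.
\item[(d)] For every $B\in\Sigma$ with $\pi(B)>0$,
\[
\E\Big(V(\xi_0)\sum_{0\le k<\tau_B}V(\xi_k)\Big)<\infty \, .
\]
\end{itemize}
When they hold, $V\in\LL^2$, the martingale in \eqref{dec} is square integrable, and $\sigma^2=2\pi(fg)-\pi(f^2)$.
\end{theorem}

The proof starts from the method by which Lin, Merlev\`ede and Voln\'y \cite{LMV22} extend Gordin's $\LL^1$ theorem \cite{Go73} to random fields. There the transfer functions are merely integrable, and the square integrability of the martingale is deduced rather than assumed, in the spirit of Esseen and Janson \cite{EJ85}. The martingale CLT identifies the limit of the normalized sums, so a weak bound on the sums becomes an $\LL^2$ bound on the martingale, uniformly in a frozen parameter. Here the parameter is the function itself, and (a) gives a constant $K$ such that
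\begin{equation}\label{key}
\|u\|_2^2-\|Pu\|_2^2\le K^2\quad\text{whenever $u$ is bounded and $|(I-P)u|\le V$.}
\end{equation}
An inequality of this form is also the basis of \cite{CL26} (see their Corollary 2.3). It cannot suffice by itself, since its left-hand side vanishes for a deterministic chain. It misses the mechanism behind the counterexample of \cite{LMV22}: a transfer function shaped like a tent over a Rokhlin tower, which is large although its increments are small. We build such a tent over any small set in which the chain lingers. The tent must either carry a large martingale or spread over an almost invariant set of substantial measure, and (a) rules out both.

\smallskip

For the spaces $\LL^p$ we obtain the converse of Theorem \ref{classical}.

\begin{theorem}\label{Lp}
Let $2\le p\le\infty$ and $1/p+1/q=1$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $f\in\LL^p_0$, the sequence $(n^{-1/2}S_n(f))_{n\ge1}$ is tight.
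\item[(b)] Every $f\in\LL^p_0$ satisfies the CLT.
\item[(c)] $\LL^p_0\subset(I-P)\LL^q$.
\end{itemize}
If $p>2$, set $r=p/(p-2)$, with $r=1$ for $p=\infty$. Then they are also equivalent to
\begin{itemize}
\item[(d)] $\E(\tau_B^r)<\infty$ for every $B\in\Sigma$ with $\pi(B)>0$.
\end{itemize}
If $P$ is aperiodic, they are equivalent to a spectral gap when $p=2$, and to \eqref{rate} when $p>2$.
\end{theorem}
For $p=2$, condition (c) says that $P$ is uniformly ergodic in $\LL^2$. Hence the first problem of Cuny and Lin has a positive answer.

\begin{remark}
For $p=\infty$, an aperiodic chain satisfies the CLT for all centered bounded functions if and only if $\sum_n\alpha(n)<\infty$. In particular, the CLT for all these functions forces each of them to satisfy Gordin's condition, namely the convergence of $\sum_kP^kf$ in $\LL^1$. Nothing similar can hold for a single function, since every stationary sequence is a function of a Markov chain.
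\end{remark}

The next result answers the second problem. It also covers normalization by the standard deviation.

\begin{theorem}\label{nondeg}
The following are equivalent, and they imply that $P$ has a spectral gap.
\begin{itemize}
\item[(a)] Every nonzero $f\in\LL^2_0$ satisfies the CLT with $\sigma>0$.
\item[(b)] For every nonzero $f\in\LL^2_0$, $S_n(f)/\|S_n(f)\|_2$ is defined for large $n$ and converges in distribution to ${\mathcal N}(0,1)$.
\item[(c)] $P$ is uniformly ergodic in $\LL^2$ and $P^*P$ is ergodic.
\end{itemize}
\end{theorem}
The role of $P^*P$ was found in \cite{CL23}. The new point is that (a) and (b) each force uniform ergodicity. For (b), this is obtained in \cite{CL23,CL26} under Harris recurrence.

\smallskip

Let us compare with other earlier results. Derriennic and Lin \cite{DL11} showed that uniform ergodicity in $\LL^2$ is equivalent to $\|S_n(f)\|_2=O(\sqrt n)$ for all $f\in\LL^2_0$; see Roberts and Rosenthal \cite{RR08} for reversible chains. Tightness gives no direct control of these variances. For Harris recurrent chains, regeneration links the CLT, the moments of return times and the mixing rates; see Cogburn \cite{Co72}, Bolthausen \cite{Bo82} and Chen \cite{Ch99}. In that setting Brown, Rosenthal and Zhou \cite{BRZ26} recently characterized the CLT for a single integrable function through the Poisson equation. These arguments rely on irreducibility, which we do not assume (see Example \ref{ex1}). Finally, the Borel assumption serves only to reverse time in Theorem \ref{Lp} when $p>2$, so the two problems are solved on an arbitrary state space.

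\section{Examples}

\subsection{A chain that is neither irreducible nor reversible}\label{ex1}

Let $H$ be a kernel with invariant probability $\lambda$, whose norm on $\LL^2_0(\lambda)$ is at most $1/2$. Let $\ell\ge2$ be a $\lambda$-integrable function, and set
\[
P(x,\cdot)=\Big(1-\frac1{\ell(x)}\Big)\delta_x+\frac1{\ell(x)}H(x,\cdot) \, ,\qquad d\pi=\frac{\ell}{\lambda(\ell)}\,d\lambda \, .
\]
Then $I-P=\ell^{-1}(I-H)$, so $\pi$ is invariant and $P$ is ergodic. It is aperiodic because $P\ge I/2$. We claim that the conditions of Theorem \ref{weights} hold if and only if
\begin{equation}\label{holding}
\pi(\ell V^2)<\infty \, .
\end{equation}
Indeed, \eqref{holding} means that $\ell V\in\LL^2(\lambda)$. For $f\in{\mathbb B}_V$, the function $g=\sum_{j\ge0}H^j(\ell f)$ is then in $\LL^2(\lambda)$ and satisfies (c). Conversely, apply (d) to a set $B$ on which $\ell V^2$ is bounded. Since the chain stays at $x$ for a mean time at least $\ell(x)$, we get \eqref{holding}.

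Hence every $f\in\LL^2_0$ satisfies the CLT if and only if $\ell$ is essentially bounded. By Theorem \ref{Lp} we also get, for every $r\ge1$,
\[
\sum_{n\ge1}n^{r-1}\alpha(n)<\infty\iff\pi(\ell^r)<\infty \, .
\]

For instance, let $\lambda$ be the uniform product measure on $\{0,1\}^{\mathbb N}$. Let $H$ shift the sequence and then flip each digit independently with probability $1/4$. Its action on Walsh functions shows that $H$ has norm $1/2$ on $\LL^2_0(\lambda)$ and is not self-adjoint. Under $H^j(x,\cdot)$, the digits agree with those of the $j$-th shift of $x$ with frequency $1/2+2^{-j-1}$. Therefore every $P^n(x,\cdot)$ is singular with respect to $\pi$.

\subsection{An example with the CLT in $\LL^2\log\LL$ but no geometric ergodicity}

Geometric ergodicity implies the CLT for every centered $f$ with $\pi(f^2\log^+|f|)<\infty$. In \cite[Section 3]{CL26} it is asked whether the converse holds for reversible aperiodic Harris chains. The answer is negative.

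In Example \ref{ex1}, take ${\mathbb X}=\{2,3,\ldots\}$, $\lambda(k)$ proportional to $e^{-k}/k$, $H(x,\cdot)=\lambda$ and $\ell(k)=k$. The chain is irreducible, aperiodic and reversible, and $\pi(k)$ is proportional to $e^{-k}$. For $f$ as above, let $V=\max(1,|f|)$. Distinguishing whether $V(k)\le e^{k/4}$ or not, we get
\[
kV(k)^2\le ke^{k/2}+4V(k)^2\log V(k) \, .
\]
So \eqref{holding} holds and $f$ satisfies the CLT. But $\ell$ is unbounded, so there is no spectral gap. For a reversible irreducible aperiodic chain this excludes geometric ergodicity \cite{RT01}.

\section{Proofs}

\subsection{Preliminary lemmas}

Write $\Delta u=u(\xi_1)-u(\xi_0)$ and $J(A)=\p(\xi_0\in A,\xi_1\notin A)$. By stationarity, $J(A)=J(A^c)$, and for $u\in\LL^1$,
\begin{equation}\label{basic}
\p(\xi_0,\ldots,\xi_{n-1}\in A)\ge\pi(A)-nJ(A) \, ,\qquad\int_{\mathbb R}J(\{u>s\})\,ds=\tfrac12\E|\Delta u| \, .
\end{equation}
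For $0<\delta\le1/2$, let
\[
\gamma(\delta)=1\wedge\inf\{J(A):\delta\le\pi(A)\le1-\delta\} \, .
\]
As for group actions, we call $P$ {\it strongly ergodic} if $\gamma(\delta)>0$ for every $\delta$.

\begin{lemma}\label{trunc}
Let $u\in\LL^1$, $a>0$ and $\phi(x)=(x\wedge a)\vee(-a)$. Then
\[
\tfrac12\E\big(\Delta\phi(u)\big)^2\le\pi\big(\phi(u)\,(I-P)u\big)\le\tfrac12\E(\Delta u)^2 \, .
\]
\end{lemma}
{\bf Proof.} Let $\Phi'=\phi$ and $D(x,y)=\Phi(y)-\Phi(x)-\phi(x)(y-x)=\int_x^y(\phi(s)-\phi(x))\,ds$. Since $0\le\phi'\le1$, we have $\frac12(\phi(y)-\phi(x))^2\le D(x,y)\le\frac12(y-x)^2$. As $\Phi(u)$ is integrable, stationarity gives $\E D(u(\xi_0),u(\xi_1))=\pi(\phi(u)(I-P)u)$. \hfill$\square$

\medskip

For $v\ge0$ and $A\in\Sigma$, define
\[
w_A^v=\sum_{k\ge0}(\one_AP)^k(\one_Av) \, ,\quad\text{so that}\quad w_A^v(\xi_0)=\E\Big(\sum_{0\le k<\tau_{A^c}}v(\xi_k)\,\Big|\,\xi_0\Big) \, .
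\]
This function vanishes outside $A$, and it increases with $A$ and with $v$. Condition (d) of Theorem \ref{weights} says that $\pi(Vw_A^V)<\infty$ whenever $\pi(A)<1$.

\begin{lemma}\label{sub}
Assume that $P$ is strongly ergodic. Let $1\le v\le V$ with $V\in\LL^1$, let $0<\delta\le1/2$, and put $t_\delta=\pi(V)/\gamma(\delta)^2$. Let $u\ge0$ be integrable, with $(I-P)u\le v$ and $\pi(u=0)\ge\delta$. Then the set $A'=\{u>t_\delta\}$ satisfies
\[
\pi(A')\le\delta\qquad\text{and}\qquad u\le t_\delta+w^v_{A'} \, .
\]
The same conclusion holds for $u=w_A^v$ if $\pi(A)\le1-\delta$.
\end{lemma}
{\bf Proof.} Write $t=t_\delta$. Lemma \ref{trunc} gives $\E(\Delta(u\wedge t))^2\le2t\pi(V)$. If $\pi(A')>\delta$, each set $\{u>s\}$ with $0<s<t$ has measure in $[\delta,1-\delta]$. Then \eqref{basic} gives $t\gamma(\delta)\le\sqrt{t\pi(V)/2}$, contrary to the choice of $t$.

Next, $u'=(u-t)^+$ satisfies $u'\le\one_{A'}(v+Pu')$. By iteration, $u'\le w^v_{A'}+(\one_{A'}P)^nu'$. The last term has integral $\E(u'(\xi_n)\one_{\{\xi_0,\ldots,\xi_{n-1}\in A'\}})$. This tends to zero, because the variables $u'(\xi_n)$ are uniformly integrable and, by ergodicity, the chain leaves $A'$ almost surely.

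For the last assertion, apply the above to the partial sums of the series defining $w_A^v$ and pass to the increasing limit. \hfill$\square$

\medskip

We shall also use Cheeger's inequality (see Lawler and Sokal \cite{LS88}) in the following local form.

\begin{lemma}\label{cheeger}
Let $\Lambda$ be a symmetric probability on ${\mathbb X}^2$ with marginals $\pi$. Let $\pi(B)>0$ and $c>0$. Assume that $\Lambda(A\times(B\setminus A))\ge c\,\pi(A)$ for all $A\subset B$ with $\pi(A)\le\pi(B)/2$. Then, for $u\in\LL^2$ with mean $u_B$ over $B$,
\[
\int_B(u-u_B)^2d\pi\le c^{-2}\iint(u(x)-u(y))^2\,d\Lambda \, .
\]
\end{lemma}
{\bf Proof.} Let $\mu$ be a median of $u$ on $B$ and let $v$ be one of the functions $(u-\mu)^\pm$. Integrating the hypothesis over the level sets of $v^2$, and using the Cauchy-Schwarz inequality,
\[
c\|v\one_B\|_2^2\le\tfrac12\iint_{B\times B}|v(x)^2-v(y)^2|\,d\Lambda\le\|v\one_B\|_2\Big(\iint(v(x)-v(y))^2d\Lambda\Big)^{1/2} .
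\]
Add the two resulting bounds on $\|v\one_B\|_2^2$. Replacing $\mu$ by $u_B$ can only decrease $\int_B(u-\mu)^2d\pi$. \hfill$\square$

\subsection{Proof of Theorem \ref{weights}}

Clearly (b) implies (a).

\medskip

\noindent{\bf (c) implies (b).} We use only that $g$ and $fg$ are integrable (compare with \cite{DR00}). Letting $a\to\infty$ in Lemma \ref{trunc} gives $\E(\Delta g)^2=2\pi(fg)$. Since $\E(\Delta g\,|\,\xi_0)=-f(\xi_0)$, it follows that $f\in\LL^2$ and $\E M_1^2=2\pi(fg)-\pi(f^2)$. The CLT for stationary ergodic martingale differences and \eqref{dec} give (b). Taking $f=V-\pi(V)$ shows that $V\in\LL^2$.

\medskip

\noindent{\bf (a) implies (d).} We proceed in three steps.

\smallskip

{\it Step 1: two consequences of tightness.} The space ${\mathbb B}_V$ is complete for the norm $\|f/V\|_\infty$. Given $\varepsilon>0$, the closed sets
\[
\big\{f\in{\mathbb B}_V:\ \sup_n\p(|S_n(f)|>j\sqrt n)\le\varepsilon/2\big\} \, ,\qquad j\ge1 \, ,
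\]
cover it. By Baire's theorem one of them contains a ball. Taking differences, we find $K_\varepsilon$ such that
\begin{equation}\label{unif}
\p(|S_n(f)|>K_\varepsilon\sqrt n)\le\varepsilon\quad\text{for all $n$ and all centered $f$ with $|f|\le V$.}
\end{equation}

Let $u$ be bounded, with $f=(I-P)u$ and $|f|\le V$. By Theorem \ref{classical}, $n^{-1/2}S_n(f)$ converges in distribution to $\sigma Z$, where $Z$ is standard normal and $\sigma^2=\|u\|_2^2-\|Pu\|_2^2$. By \eqref{unif}, $\p(\sigma|Z|>K_{1/4})\le1/4$. Since $\p(|Z|>1)>1/4$, we obtain \eqref{key} with $K=K_{1/4}$.

Next, let $\delta\le\pi(A)\le1-\delta$ and $f=\one_A-\pi(A)$. Fix $n>(K_{\delta/2}/\delta)^2$. If $\xi_0,\ldots,\xi_{n-1}\notin A$, then $|S_n(f)|\ge n\delta>K_{\delta/2}\sqrt n$. By \eqref{basic} and \eqref{unif}, $\delta-nJ(A)\le\delta/2$. Thus $\gamma(\delta)\ge\delta/(2n)$, and $P$ is strongly ergodic.

\smallskip

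{\it Step 2: the tent over a small set.} Fix $\delta\in(0,1/2]$ such that $\pi(A)\le\delta$ implies $\pi(V\one_A)\le1/16$. Fix also $a\ge N\ge1$, let $v=V\wedge N$, and put
\[
\Theta=\sup\big\{\pi\big(v\,(w_A^v\wedge a)\big):\pi(A)\le\delta\big\} \, .
\]
This quantity is finite. We shall bound it independently of $a$ and $N$.

Let $\pi(A)\le\delta$ and $h=v\,(\one_A-1/8)$. For $b>a$, let $u_b$ be the increasing limit of the iterates, started from $0$, of the map $u\mapsto b\wedge(h+Pu)^+$. This is a capped version of the filling scheme of Chacon and Ornstein \cite{CO60}. We have
\[
u_b=b\wedge(h+Pu_b)^+ \, .
\]
Consequently $f_b=(I-P)u_b$ satisfies
\begin{equation}\label{cases}
h\le f_b\le0\ \text{ on }\{u_b=0\} \, ,\quad f_b=h\ \text{ on }\{0<u_b<b\} \, ,\quad0\le f_b\le h\ \text{ on }\{u_b=b\} \, .
\end{equation}
In particular $|f_b|\le v$. Moreover, since $v\ge1$,
\[
0=\pi(f_b)\le\pi(h\one_{\{u_b>0\}})\le\pi(V\one_A)-\tfrac18\pi(u_b>0) \, ,
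\]
so that $\pi(u_b>0)\le1/2$. Hence Lemma \ref{sub} applies to $u_b$, with $\delta$ and with every smaller value. It gives
\begin{equation}\label{upper}
\pi\big(v\,(u_b\wedge a)\big)\le t_\delta\pi(V)+\Theta\qquad\text{and}\qquad\lim_{b\to\infty}\pi(u_b=b)=0 \, .
\end{equation}
As $b\to\infty$, $u_b$ increases to a function $u_\infty$ with $u_\infty=(h+Pu_\infty)^+\ge\one_A(\frac78v+Pu_\infty)$. By iteration,
\begin{equation}\label{lower}
u_\infty\ge\tfrac78\,w_A^v \, .
\end{equation}

\smallskip

{\it Step 3: the bound on $\Theta$.} By Lemma \ref{trunc} and \eqref{key},
\[
\pi\big((u_b\wedge a)f_b\big)\le\tfrac12\E(\Delta u_b)^2=\tfrac12\big(\|u_b\|_2^2-\|Pu_b\|_2^2+\|f_b\|_2^2\big)\le\tfrac12K^2+\tfrac12\pi(v^2) \, .
\]
By \eqref{cases}, the left-hand side is at least
\[
\pi\big(\one_Av\,(u_b\wedge a)\big)-\tfrac18\pi\big(v\,(u_b\wedge a)\big)-aN\,\pi(u_b=b) \, .
\]
Let $b\to\infty$, use \eqref{upper} and \eqref{lower}, and take the supremum over $A$. We get
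\[
\tfrac78\Theta\le\tfrac18\big(t_\delta\pi(V)+\Theta\big)+\tfrac12K^2+\tfrac12\pi(v^2) \, .
\]
The set $A_0=\{V>\pi(V)/\delta\}$ has measure at most $\delta$, and $w^v_{A_0}\wedge a\ge v$ on $A_0$. Hence $\pi(v^2)\le\Theta+\pi(V)^2/\delta$. Since $\Theta$ is finite, we conclude that
\[
\Theta\le\tfrac12t_\delta\pi(V)+2K^2+2\pi(V)^2/\delta \, .
\]
Letting $a\to\infty$ and then $N\to\infty$ shows that $\pi(Vw_A^V)<\infty$ whenever $\pi(A)\le\delta$. For a general $A$ with $\pi(A)<1$, apply the last assertion of Lemma \ref{sub} with $\min(\delta,\pi(A^c))$ in place of $\delta$. This proves (d).

\medskip

\noindent{\bf (d) implies (c).} Write $w_A=w_A^V$ and $\Theta(\delta)=\sup\{\pi(Vw_A):\pi(A)\le\delta\}$. We first show that
\begin{equation}\label{small}
\lim_{\delta\to0}\Theta(\delta)=0 \, .
\end{equation}
Let $\pi(A_k)\le2^{-k}$ for $k\ge2$, and let $A=\bigcup_{k\ge2}A_k$. Then $\pi(A)\le1/2$, so $Vw_A$ is integrable. Since $w_{A_k}\le\one_{A_k}w_A$, we get $\pi(Vw_{A_k})\to0$, which proves \eqref{small}.

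We next show that $P$ is strongly ergodic, by a standard argument on asymptotically invariant sequences (see \cite{JS87}). Otherwise there are sets $A_k$ with $J(A_k)\to0$ and $\pi(A_k)\to s\in(0,1)$. Since $\|(I-P)\one_{A_k}\|_1\le2J(A_k)$, ergodicity implies that $\one_{A_k}\to s$ weakly in $\LL^2$. Also $J(A_k\cap A_l)\le J(A_k)+J(A_l)$. So for $l=l(k)$ large enough, the sets $A_k\cap A_l$ have the same properties with $s^2$ in place of $s$. Repeating this, we may assume that $\Theta(2s)<\infty$. But \eqref{basic} gives, for every $n$,
\[
\liminf_{k\to\infty}\pi(Vw_{A_k})\ge\liminf_{k\to\infty}n\big(\pi(A_k)-nJ(A_k)\big)=ns \, ,
\]
which is a contradiction.

Now let $f$ be centered with $|f|\le V/2$, and let $\varepsilon>0$. The map $u\mapsto(f+Pu)/(1+\varepsilon V)$ is a strict contraction of the ball $\{|u|\le1/(2\varepsilon)\}$ of $\LL^\infty$ into itself. Its fixed point $g_\varepsilon$ satisfies
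\begin{equation}\label{resolvent}
(I-P)g_\varepsilon=f-\varepsilon Vg_\varepsilon \, ,\qquad|(I-P)g_\varepsilon|\le V \, ,\qquad\pi(Vg_\varepsilon)=0 \, .
\end{equation}
Let $\mu_\varepsilon$ be a median of $g_\varepsilon$. Lemma \ref{sub} applies to $(g_\varepsilon-\mu_\varepsilon)^\pm$, and gives for all $\delta\le1/2$
\[
\pi\big(V\,(|g_\varepsilon-\mu_\varepsilon|-t_\delta)^+\big)\le2\Theta(\delta) \, .
\]
By \eqref{small}, the family $(g_\varepsilon-\mu_\varepsilon)$ is uniformly integrable for the finite measure $Vd\pi$. Since $\pi(Vg_\varepsilon)=0$, the medians are bounded, so $(g_\varepsilon)$ is uniformly integrable too. Along some sequence $\varepsilon\to0$, $g_\varepsilon$ converges weakly in $\LL^1(Vd\pi)$, hence in $\LL^1(\pi)$, to a function $g$. Passing to the limit in \eqref{resolvent} gives $(I-P)g=f$. \hfill$\square$

\subsection{Proof of Theorem \ref{Lp}}

\noindent{\bf Equivalence of (a), (b) and (c).} Under (c), $g$ and $fg$ are integrable, so (b) follows as in the previous proof. Clearly (b) implies (a). Assume (a), and let $f\in\LL^p_0$ and $h\in\LL^p$. Theorem \ref{weights} with $V=1+|f|+|h|$ provides $g\in\LL^1$ such that $f=(I-P)g$ and $gh\in\LL^1$. By ergodicity, $g$ is unique up to an additive constant, so it can be chosen independently of $h$. Therefore $g\in\LL^q$.

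\medskip

\noindent{\bf Equivalence with (d).} Let $p>2$. Fix $B$ with $\pi(B)>0$, and write $\tau=\tau_B$ and $\tau^-=\inf\{k\ge0:\xi_{-k}\in B\}$. By stationarity, $\tau$ and $\tau^-$ have the same law. For $U,V\ge0$, set
\[
\Gamma(U,V)=\E\Big(U(\xi_0)\sum_{0\le k<\tau}V(\xi_k)\Big) \, .
\]
By Theorem \ref{weights}, (a) holds if and only if $\Gamma(V,V)<\infty$ for every such $B$ and every $V\ge1$ in $\LL^p$. For $p=\infty$ this is (d), so let $p<\infty$. From $2V(\xi_0)V(\xi_k)\le V(\xi_0)^2+V(\xi_k)^2$ and stationarity,
\[
\Gamma(V,V)\le\tfrac12\E\big(V(\xi_0)^2(\tau+\tau^-)\big)\le\|V\|_p^2\,\|\tau\|_r \, .
\]
Hence (d) implies (a).

Conversely, (a) gives a constant $C$ such that $\Gamma(U,V)\le C\|U\|_p\|V\|_p$. Indeed, if $\Gamma(U_j,V_j)\ge8^j$ with $\|U_j\|_p=\|V_j\|_p=1$, then $W=1+\sum_j2^{-j}(U_j+V_j)$ is in $\LL^p$ and $\Gamma(W,W)=\infty$. Let $s=1/(p-2)$, so that $r=ps=1+2s$. For an integer $N\ge1$, choose
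\[
U(\xi_0)=\E\big((\tau^-\wedge N)^s\,|\,\xi_0\big) \, ,\qquad V(\xi_0)=\E\big((\tau\wedge N)^s\,|\,\xi_0\big) \, .
\]
Both $\|U\|_p^p$ and $\|V\|_p^p$ are at most $m_N=\E(\tau\wedge N)^r$. Put $c_i=i^s-(i-1)^s$. By the Markov property and stationarity,
\[
\Gamma(U,V)=\sum_{k\ge0}\sum_{i,j=1}^Nc_ic_j\,\p(\xi_{1-i},\ldots,\xi_{k+j-1}\notin B)=\E\sum_{k\ge0}\sum_{i,j=1}^Nc_ic_j\one_{\{\tau\ge i+j+k-1\}} \, .
\]
Keeping the terms where $i$, $j$ and $k+1$ are at most $N\wedge[\tau/3]$, we get $\Gamma(U,V)\ge\E(N\wedge[\tau/3])^r$. Since $\tau\wedge N\le3(N\wedge[\tau/3])+2$, it follows that
\[
m_N^{1/r}\le3\big(Cm_N^{2/p}\big)^{1/r}+2 \, .
\]
As $2/p<1$, the sequence $(m_N)$ is bounded, which is (d).

\medskip

\noindent{\bf The aperiodic case.} Define the nonincreasing sequence
\[
e(n)=\sup_{|f|\le1}\|P^nf-\pi(f)\|_2^2 \, .
\]
We need a qualitative statement, of a type that goes back to Rosenblatt \cite{Ro72}, and then a quantitative one.

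\begin{lemma}\label{mixing}
If $P$ is strongly ergodic and aperiodic, then $e(n)\to0$.
\end{lemma}
{\bf Proof.} Let $\varphi$ be real with $|\varphi|\le1$, and let $\mu$ be a median of $\varphi$. Then
\[
\|\varphi-\mu\|_1=\int_{-1}^1\min\big(\pi(\varphi>s),\pi(\varphi\le s)\big)\,ds \, ,
\]
and the integrand is at most $\delta+J(\{\varphi>s\})/\gamma(\delta)$. By \eqref{basic}, for every $\delta\le1/2$,
\begin{equation}\label{weak}
\|\varphi-\pi(\varphi)\|_1\le4\delta+\E|\Delta\varphi|/\gamma(\delta) \, .
\end{equation}

Suppose that $e(n)\to b>0$. Choose $|f_n|\le1$ with $\|P^{2n}f_n-\pi(f_n)\|_2^2\ge b-1/n$. Let $Y_n=(P^{n+j}f_n)_{j\ge0}$, a map from ${\mathbb X}$ to the compact space $[-1,1]^{\mathbb N}$. Denote the shift on this space by $\theta$. For $j<n$,
\[
\E\big(P^{n+j}f_n(\xi_1)-P^{n+j+1}f_n(\xi_0)\big)^2=\|P^{n+j}f_n\|_2^2-\|P^{n+j+1}f_n\|_2^2\le e(n)-b+1/n \, .
\]
So the distance between $Y_n(\xi_1)$ and $\theta Y_n(\xi_0)$ tends to zero in probability. Pass to a subsequence along which the law of $Y_n$ converges to some $\nu$. Then $\nu$ is $\theta$-invariant. It is not a Dirac mass, because the first coordinate has variance at least $b$.

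Apply \eqref{weak} to $\Phi(Y_n)$, with $\Phi$ continuous and $|\Phi|\le1$, and let $n\to\infty$. We get
\begin{equation}\label{weaklim}
\nu\big(|\Phi-\nu(\Phi)|\big)\le4\delta+\nu\big(|\Phi\circ\theta-\Phi|\big)/\gamma(\delta) \, .
\end{equation}
By density this holds for all Borel $\Phi$ with $|\Phi|\le1$. In particular $\nu$ is ergodic.

Let $0<\nu(F)\le1/4$, and consider the towers $F_k=\bigcup_{j<k}\theta^{-j}F$. Their measures increase to $1$ by steps of at most $\nu(F)$, so one of them has measure in $[1/4,1/2]$. Also $\nu(F_k\triangle\theta^{-1}F_k)\le2\nu(F)$. Taking $\Phi=\one_{F_k}$ and $\delta=1/16$ in \eqref{weaklim} gives $\nu(F)\ge\gamma(1/16)/16$. Thus $\nu$ has finite support, and it is carried by a periodic orbit of some period $d\ge2$.

Let $z=\exp(2{\rm i}\pi/d)$ be a primitive $d$-th root of unity. Choose a continuous complex $\Phi$, with $|\Phi|\le1$, taking the successive values $z^j$ along this orbit. Then $h_n=\Phi(Y_n)$ satisfies $|h_n|\to1$ and $h_n(\xi_1)-zh_n(\xi_0)\to0$ in probability. Hence $\E|\Delta(h_n\bar h_m)|\to0$ as $n,m\to\infty$. By \eqref{weak}, applied to real and imaginary parts, there are constants $|c_{n,m}|\le1$ such that $\|h_n-c_{n,m}h_m\|_1\to0$. So $(h_n)$ is totally bounded in $\LL^1$. A limit point $h$ satisfies $|h|=1$ and $h(\xi_1)=zh(\xi_0)$. It is not constant and $P^dh=h$, contrary to aperiodicity. \hfill$\square$

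\begin{proposition}\label{quant}
Let $r\ge1$. If $P$ is aperiodic and $\E(\tau_B^r)<\infty$ whenever $\pi(B)>0$, then $\sum_nn^{r-1}e(n)<\infty$.
\end{proposition}
{\bf Proof.} Condition (d) of Theorem \ref{weights} holds with $V=1$, and we have seen that this makes $P$ strongly ergodic. Let $\varepsilon=2^{-r}/10$ and $c=\varepsilon/8$. By Lemma \ref{mixing}, choose $m$ with $e(m)<c$. Let $\Lambda$ be the joint law of two conditionally independent copies of $\xi_m$ given $\xi_0$. Then
\[
\iint(u(x)-u(y))^2d\Lambda=2\big(\|u\|_2^2-\|P^mu\|_2^2\big) \, .
\]
In particular, if $\varepsilon\le\pi(F)\le3/4$,
\begin{equation}\label{expand}
\Lambda(F\times F^c)=\pi(F)\pi(F^c)-\|P^m\one_F-\pi(F)\|_2^2>c \, .
\end{equation}

We first find a large set to which Lemma \ref{cheeger} applies, by a maximality argument like that of Marrakchi \cite{Ma18}. Consider the sets $F$ such that $\pi(F)\le\varepsilon$ and $\Lambda(F\times F^c)\le c\,\pi(F)$. This family contains the empty set and is stable under countable increasing unions. So it has an element $F$ that is maximal up to null sets. Let $B=F^c$. Suppose that $A\subset B$ satisfies $0<\pi(A)\le\pi(B)/2$ and $\Lambda(A\times(B\setminus A))<c\,\pi(A)$. Then $G=F\cup A$ satisfies $\pi(G)\le3/4$ and $\Lambda(G\times G^c)\le c\,\pi(G)$. By \eqref{expand}, $\pi(G)<\varepsilon$, which contradicts maximality. Hence Lemma \ref{cheeger} applies to $B$.

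Let $u$ be centered with $|u|\le2$. Put $u_k=P^ku$, and let $b_k$ be the mean of $u_k$ over $B$. By Lemma \ref{cheeger} and telescoping,
\begin{equation}\label{dissip}
\sum_{k\ge0}\int_B(u_k-b_k)^2d\pi\le\frac2{c^2}\sum_{k\ge0}\big(\|u_k\|_2^2-\|u_{k+m}\|_2^2\big)\le\frac{2m}{c^2}\|u\|_2^2 \, .
\end{equation}
Since $u_k$ is centered and $\pi(B^c)\le\varepsilon$, we also have $b_k^2\le\varepsilon\|u\|_2^2/\pi(B)^2\le2\varepsilon\|u\|_2^2$.

Let $\eta=\varepsilon c^2/(4m)$ and $Q=(1-\eta\one_B)P$. By Jensen's inequality, $u_k^2\le\eta\one_Bu_k^2+Q(u_{k-1}^2)$. Therefore
\[
u_n^2\le\sum_{k=1}^nQ^{n-k}(\eta\one_Bu_k^2)+4Q^n1 \, .
\]
Bound $u_k^2$ by $2(u_k-b_k)^2+2b_k^2$ and integrate. The operator $Q$ is a positive contraction of $\LL^1$, and $\sum_{j\ge0}Q^j(\eta\one_B)\le1$ because $\eta\one_B=1-Q1$. With \eqref{dissip}, we obtain
\[
\|u_n\|_2^2\le5\varepsilon\|u\|_2^2+4\kappa(n) \, ,\qquad\text{where }\kappa(n)=\pi(Q^n1) \, .
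\]
Taking $u=P^nf-\pi(f)$ with $|f|\le1$ gives
\begin{equation}\label{recursion}
e(2n)\le2^{-r-1}e(n)+4\kappa(n) \, .
\end{equation}

Let $N_n$ be the number of visits to $B$ at times $0,\ldots,n-1$. Then
\[
\kappa(n)=\E(1-\eta)^{N_n}=\eta\sum_{j\ge0}(1-\eta)^j\,\p(N_n\le j) \, .
\]
If $N_n\le j$, one of $j+1$ consecutive time intervals of length $[n/(j+1)]$ contains no visit. So $\p(N_n\le j)\le(j+1)\p\big((j+1)(\tau_B+1)>n\big)$, and
\[
\sum_{n\ge1}n^{r-1}\kappa(n)\le\eta\sum_{j\ge0}(1-\eta)^j(j+1)^{r+1}\,\E(\tau_B+1)^r<\infty \, .
\]
As $\kappa$ is nonincreasing, $\sum_j2^{jr}\kappa(2^j)<\infty$. By \eqref{recursion}, the numbers $x_j=2^{jr}e(2^j)$ satisfy $x_{j+1}\le x_j/2+2^{r+2}2^{jr}\kappa(2^j)$. They are therefore summable, and the result follows from the monotonicity of $e$. \hfill$\square$

\medskip

We can now complete the proof of Theorem \ref{Lp}. Let $P$ be aperiodic and $p>2$. By Theorem \ref{classical}, \eqref{rate} implies (b). Conversely, assume (d). The reversed chain, with kernel $P^*$, is aperiodic and its hitting times have the same laws. So Proposition \ref{quant} applies both to $e(n)$ and to its analogue $e^*(n)$ for $P^*$. By the Cauchy-Schwarz inequality,
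\[
\alpha(2n)=\sup_{A,B}\big|\pi\big((P^{*n}\one_A-\pi(A))(P^n\one_B-\pi(B))\big)\big|\le\sqrt{e^*(n)e(n)} \, .
\]
Since $\alpha$ is nonincreasing and $r-1=2/(p-2)$, we get \eqref{rate}.

Finally let $P$ be aperiodic and $p=2$. A spectral gap implies (c). The converse is essentially \cite[Proposition 3.3]{DL11}, and we give a short proof. Under (c), $I-P$ is invertible on $\LL^2_0$. Moreover $P$ is strongly ergodic, by Step 1 above with $V=1$, so $e(n)\to0$. If there is no gap, $P$ has spectral radius $1$ on the complex space $\LL^2_0$. Hence there are $|z|=1$ and unit vectors $h_k$ in that space with $\|Ph_k-zh_k\|_2\to0$. Then $\E|h_k(\xi_1)-zh_k(\xi_0)|^2\to0$, so $\|(I-P)|h_k|\|_2\to0$. By invertibility, $|h_k|\to1$ in $\LL^2$. Thus $h_k$ is within $o(1)$ of a function of modulus one, and for every $n$,
\[
1=\lim_k\|P^nh_k\|_2^2\le2e(n) \, .
\]
This is a contradiction. \hfill$\square$

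\subsection{Proof of Theorem \ref{nondeg}}

Assume (c), and let $f\in\LL^2_0$ be nonzero. Then $f=(I-P)g$ with $g\in\LL^2$ not constant, and $\sigma^2=\pi(g\,(I-P^*P)g)>0$. By \eqref{dec}, $\|S_n(f)\|_2^2/n\to\sigma^2$. So (a) and (b) hold. Also, $P^dh=h$ implies $\|Ph\|_2=\|h\|_2$, hence $P^*Ph=h$. Thus $P$ is aperiodic, and it has a spectral gap by Theorem \ref{Lp}.

Suppose that $P^*Pg=g$ for some nonconstant $g$. Then $g(\xi_1)=Pg(\xi_0)$ a.s., so a nontrivial level set $A$ of $g$ satisfies $\one_A(\xi_1)=P\one_A(\xi_0)$ a.s. The function $f=(I-P)\one_A$ is nonzero, and $S_n(f)=\one_A(\xi_0)-\one_A(\xi_n)$ takes at most three values. So (a) and (b) both fail.

By Theorem \ref{Lp}, (a) implies uniform ergodicity in $\LL^2$. It remains to show that (b) fails when $P$ is not uniformly ergodic in $\LL^2$. In that case the form $\pi(u\,(I-P)u)$ is not coercive on $\LL^2_0$, by the Lax-Milgram lemma. Apply Lemma \ref{cheeger} with $B={\mathbb X}$ and with $\Lambda$ the symmetrized law of $(\xi_0,\xi_1)$. It shows that there are sets $A$ with $0<\pi(A)\le1/2$ and $J(A)/\pi(A)$ arbitrarily small. Note that $J(A)>0$ by ergodicity.

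For $k\ge1$, let $O_k$ be the set of $f\in\LL^2_0$ for which there exist $n\ge k$ and $s\in{\mathbb R}$ such that
\[
\p\big(|S_n(f)-s|<\|S_n(f)\|_2/k\big)>1/5 \, .
\]
This set is open. Let us show that it is dense. Take $f_0$ in the dense subspace $(I-P)\LL^2$. By \eqref{dec}, $\|S_n(f_0)\|_2\le C\sqrt n$ for some $C>0$ and all $n$. Given $\eta>0$ and $A$ as above, put
\[
f=f_0+\eta\,\frac{\one_A-\pi(A)}{\sqrt{\pi(A)}} \, ,\qquad n=\Big[\frac1{4J(A)}\Big] \, ,\qquad s=-\eta n\sqrt{\pi(A)} \, .
\]
Then $\|f-f_0\|_2\le\eta$, and $n\pi(A)\to\infty$ as $J(A)/\pi(A)\to0$. By \eqref{basic}, the event $\{\xi_0,\ldots,\xi_{n-1}\notin A\}$ has probability at least $1/4$. On this event $S_n(f)-s=S_n(f_0)$. Therefore
\[
\|S_n(f)\|_2\ge\sqrt n\big(\tfrac12\eta\sqrt{n\pi(A)}-C\big)\quad\text{and}\quad\p\big(|S_n(f)-s|\le5C\sqrt n\big)\ge\tfrac14-\tfrac1{25}>\tfrac15 \, .
\]
So $f\in O_k$ as soon as $J(A)/\pi(A)$ is small enough.

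By Baire's theorem there is an $f$ in $\bigcap_kO_k$, necessarily nonzero. Along a subsequence, the law of $S_n(f)/\|S_n(f)\|_2$ gives mass more than $1/5$ to intervals whose lengths tend to zero. It cannot converge to a continuous law, so (b) fails. \hfill$\square$

\section{Extension to continuous time}

Let $(X_t)_{t\ge0}$ be a stationary, ergodic and progressively measurable Markov process with marginal $\pi$. Assume that its transition semigroup $(P_t)$ is strongly continuous on $\LL^2$, with generator $L$. Put $Z_t(f)=\int_0^tf(X_s)\,ds$. Bhattacharya \cite{Bh82} proved that $t^{-1/2}Z_t(f)$ converges in distribution to a centered normal law when $f$ is in the range of $L$. This condition too is necessary for the theorem to hold on all of $\LL^2_0$.

\begin{theorem}
The family $(t^{-1/2}Z_t(f))_{t\ge1}$ is tight for every $f\in\LL^2_0$ if and only if the range of $L$ is $\LL^2_0$.
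\end{theorem}
{\bf Proof.} Sufficiency is Bhattacharya's theorem. For necessity, let $0=T_0<T_1<\cdots$, where $T_1,T_2,\ldots$ are the points of an independent Poisson process of rate one. Then $\xi_k=X_{T_k}$ is a stationary chain with the ergodic kernel $R=\int_0^\infty e^{-t}P_t\,dt=(I-L)^{-1}$.

Let $f\in\LL^2_0$. Given the past up to $T_k$, both $Z_{T_{k+1}}(f)-Z_{T_k}(f)$ and $f(\xi_{k+1})$ have conditional mean $Rf(\xi_k)$. Hence $Z_{T_n}(f)-\sum_{k=1}^nf(\xi_k)$ is a martingale with stationary square integrable increments, and its $\LL^2$ norm is $O(\sqrt n)$. Since $T_n$ is independent of the process and $T_n/n\to1$, the sequence $n^{-1/2}Z_{T_n}(f)$ is tight. So $n^{-1/2}S_n(f)$ is tight for every $f\in\LL^2_0$. By Theorem \ref{Lp}, each such $f$ can be written $f=(I-R)g=-L(Rg)$ with $g\in\LL^2$. \hfill$\square$

\end{document}
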